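\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\PG}{\mathcal{P}_kG}
\newcommand{\Pg}{\mathcal{P}_k\g}
\newcommand{\LG}{\mathcal{L}_kG}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\maps}{\colon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{From Bigons to 2-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $G$ be a simply-connected compact simple Lie group. Baez, Crans, Schreiber and Stevenson showed that for integral $k$ the Lie 2-algebra $\g_k$, whose Jacobiator is $k$ times the canonical 3-form on $G$, is equivalent to the Lie 2-algebra of a Fr\'echet Lie 2-group $\PG$. We give a short proof from first principles. A morphism of $\PG$ is a bigon in $G$ with a phase, and morphisms are multiplied by Mickelsson's formula. One application of Stokes' theorem shows that this product is well defined, and the interchange law holds because two bigons can be moved into opposite halves of the square. We do not assume that the Kac--Moody group exists, and we need not construct an action on it: both are by-products. The equivalence with $\g_k$ then comes down to the fundamental theorem of calculus. We also recover the fact that $|\PG|$ is $\mathrm{String}(n)$ when $G=\mathrm{Spin}(n)$ and $k=\pm1$.
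\end{abstract}

\section{Introduction}

Much of the geometry of a simply-connected compact simple Lie group $G$ is governed by the left-invariant closed 3-form
\[ \nu(x,y,z)=\ip{x}{[y,z]}, \qquad x,y,z\in\g . \]
We scale the invariant inner product so that $[\nu/2\pi]$ generates $H^3(G,\Z)$. In loop group theory $\nu$ is the source of the Kac--Moody central extensions \cite{PS}. In higher-dimensional algebra it gives Lie 2-algebras $\g_k$, in which $k\nu$ serves as the Jacobiator \cite{BC}. Baez, Crans, Schreiber and Stevenson \cite{BCSS} used the first of these structures to integrate the second:

\begin{thm}\label{main}
For every $k\in\Z$ there is a Fr\'echet Lie 2-group $\PG$ whose Lie 2-algebra $\Pg$ is equivalent to $\g_k$. Its objects are the based paths in $G$, and the morphisms out of the constant path form the level-$k$ Kac--Moody central extension of $\Omega G$.
\end{thm}

They also identified the geometric realization $|\PG|$ of its nerve. Let $\hat G$ be the homotopy fiber of a map $G\to K(\Z,3)$ representing $[\nu/2\pi]$. For $G=\mathrm{Spin}(n)$ this is known as $\mathrm{String}(n)$.

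\begin{thm}\label{main2}
The topological group $|\PG|$ is an extension of $G$ by a group of homotopy type $K(\Z,2)$. If $k=\pm1$, then $|\PG|\simeq\hat G$.
\end{thm}

Our purpose is to give a simpler proof of Theorem \ref{main}, including the sharper form stated as Theorem \ref{equiv} below. Theorem \ref{main2} follows with little extra work.

The original proof starts from a model of the Kac--Moody group, defines an action of the path group on it, and checks that this action respects the product and the defining relations. It then verifies three $L_\infty$-homomorphisms and a homotopy by separate calculations. The simplest construction of such a 2-group that we know is due to Ludewig and Waldorf \cite{LW}. They double a path to a loop and let it act by conjugation. Their route to Theorem \ref{main} still has three substantial inputs: the existence of the central extension, a theorem that lifts of disjointly supported loops commute (which rests on a study of the characters of path groups), and the equivalence of Lie 2-algebras.

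Here we build the whole group of morphisms in one step, out of bigons in $G$. This takes no more work than building the Kac--Moody group alone, and it disposes of the other two inputs. The commutativity we need holds already for representatives, where it can be read off from the product formula. The Lie 2-algebra appears in a form that has an evident fully faithful functor to $\g_k$, so just one homomorphism has to be checked. The only facts about $G$ used for Theorem \ref{main} are that $\pi_1(G)=\pi_2(G)=0$ and that $\nu$ has periods in $2\pi\Z$.

The ingredients have a history, and what we claim is the shorter argument. Describing morphisms by disks with phases goes back to the introduction of \cite{BCSS}, following Murray \cite{Murray}. The product is Mickelsson's \cite{Mick}; see also \cite{MS}. Waldorf \cite{Wal} combined this product with the fusion product on the transgression of the basic gerbe to obtain a strict diffeological 2-group. His is the construction closest to ours, and a related model appears in \cite{Sch}. Our constant bigons play the role of the doubled paths of \cite{LW}, and Lemma \ref{commute} is a form of their disjoint commutativity, proved by the device of Eckmann and Hilton \cite{EH}. That commuting kernels give a 2-group is Loday's criterion \cite{Loday}. Lemma \ref{lift} is a standard transport of structure; compare \cite{Noohi}. We prove everything we use from these sources.

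\section{Review of Lie 2-Algebras and Lie 2-Groups}

\subsection{Lie 2-algebras}

We follow \cite{BC}. A {\bf 2-vector space} is a category internal to vector spaces; all its morphisms are invertible. A {\bf Lie 2-algebra} is a 2-vector space with a skew-symmetric bilinear bracket functor and a natural antisymmetric trilinear {\bf Jacobiator}
\[ J_{x,y,z}\maps [[x,y],z]\to[x,[y,z]]+[[x,z],y], \]
subject to a coherence law that we shall not need.

A {\bf homomorphism} $\phi$ is a linear functor with a natural skew-symmetric bilinear isomorphism $\phi_2(x,y)\maps[\phi x,\phi y]\to\phi[x,y]$ such that
\begin{equation}\label{hex}
\phi(J_{x,y,z})\circ A_\phi=B_\phi\circ J_{\phi x,\phi y,\phi z},
\end{equation}
where
\begin{align*}
A_\phi&=\phi_2([x,y],z)\circ[\phi_2(x,y),1],\\
B_\phi&=\phi_2(x,[y,z])\circ[1,\phi_2(y,z)]+\phi_2([x,z],y)\circ[\phi_2(x,z),1].
\end{align*}
Homomorphisms compose by the rule $(\phi\psi)_2=\phi(\psi_2)\circ\phi_2$. A {\bf 2-isomorphism} $\tau\maps\psi\Rightarrow\psi'$ is a linear natural isomorphism with
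\begin{equation}\label{square}
\tau_{[x,y]}\circ\psi_2(x,y)=\psi'_2(x,y)\circ[\tau_x,\tau_y].
\end{equation}
An {\bf equivalence} is a homomorphism with an inverse up to 2-isomorphism.

The Lie 2-algebra $\g_k$ has $\g$ as its space of objects and a morphism $(x,c)\maps x\to x$ for each $c\in\R$. We call $c$ the {\bf label}. Composition adds labels, every bracket of morphisms has label $0$, and $J_{x,y,z}$ has label $k\nu(x,y,z)$.

\subsection{Fr\'echet Lie 2-groups}

A (strict) {\bf Fr\'echet Lie 2-group} is a category in which the objects, the morphisms and the composable pairs form Fr\'echet Lie groups, and in which the source $s$, the target $t$, the map $p\mapsto 1_p$ and composition are smooth homomorphisms. Differentiating all this gives its Lie 2-algebra, whose Jacobiator is the identity.

If $H$ is a Lie group or Lie algebra, $\E H$ denotes the Lie 2-group or Lie 2-algebra with objects $H$ and a unique morphism between any two objects.

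\section{Bigons and the Wess--Zumino Term}

\subsection{Definitions and basic properties}

Let $I=[0,1]$. We use coordinates $(u,\theta)$ on $I^2$ and $(r,u,\theta)$ on $I^3$, with the corresponding orientations. Let $P_0G$ be the group of smooth paths $p\maps I\to G$ with $p(0)=1$, let $\Omega G$ be the subgroup with $p(1)=1$, and put
\[ P^{[2]}=\{(p,q)\in P_0G\times P_0G : p(1)=q(1)\}. \]
A {\bf bigon} is a smooth map $f\maps I^2\to G$ such that $f(u,0)=1$ and $f(u,1)$ is independent of $u$. We write $f_u=f(u,\cdot)$ and $\partial f=(f_0,f_1)\in P^{[2]}$, and we let $\B$ be the group of bigons. All these groups are Fr\'echet Lie groups under pointwise multiplication, with charts given by the pointwise exponential.

A {\bf homotopy} from a bigon $f$ to a bigon $g$ is a smooth map $F\maps I^3\to G$ which is $f$ at $r=0$, is $g$ at $r=1$, and is independent of $r$ on $I\times\partial I^2$.

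The map $\partial\maps\B\to P^{[2]}$ is onto, and bigons with $\partial f=\partial g$ are homotopic. Indeed, both claims ask us to smoothly contract, relative to the boundary, a map $I^n\to G$ equal to $1$ on $\partial I^n$, namely $p^{-1}q$ or $f^{-1}g$. After reparametrizing, the map is $1$ near the boundary, and we apply $\pi_1(G)=\pi_2(G)=0$ and smooth approximation.

Fix $k\in\Z$. When $\partial f=\partial g$, choose a homotopy $F$ from $f$ to $g$ and define the {\bf Wess--Zumino phase}
\[ w(f,g)=\exp\Big(ik\int_{I^3}F^*\nu\Big). \]
The four side faces of $F$ are degenerate, so as a cubical chain $F$ has boundary $g-f$. Since $\nu$ has periods in $2\pi\Z$, it follows that $w(f,g)$ is independent of $F$ and that $w(f,g)\,w(g,h)=w(f,h)$.

\begin{lem}\label{smooth}
The map $\partial$ has smooth local sections, and $w$ is smooth.
\end{lem}

\begin{proof}
Given a bigon $f$, a smooth section near $\partial f$ is
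\begin{equation}\label{section}
\sigma(p,q)=f\exp\big((1-u)\log(f_0^{-1}p)+u\log(f_1^{-1}q)\big).
\end{equation}
Similarly, let $F$ be a homotopy from $f$ to $g$. If $(\tilde f,\tilde g)$ is near $(f,g)$ and $\partial\tilde f=\partial\tilde g$, then
\[ F\exp\big((1-r)\log(f^{-1}\tilde f)+r\log(g^{-1}\tilde g)\big) \]
is a homotopy from $\tilde f$ to $\tilde g$. It depends smoothly on $(\tilde f,\tilde g)$, and hence so does the integral of $\nu$ over it.
\end{proof}

\subsection{The Polyakov--Wiegmann formula}

For maps $f,g$ from a manifold to $G$, consider the 2-form
\[ \rho(f,g)=\ip{f^{-1}df}{dg\,g^{-1}}, \]
with the wedge product understood. For bigons put
\[ \kappa(f,g)=\exp\Big(ik\int_{I^2}\rho(f,g)\Big). \]

\begin{lem}\label{PW}
The function $\kappa$ is a smooth group 2-cocycle on $\B$. If $\partial f=\partial g$ and $\partial\tilde f=\partial\tilde g$, then
\begin{equation}\label{key}
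w(f\tilde f,g\tilde g)\,\kappa(g,\tilde g)=w(f,g)\,w(\tilde f,\tilde g)\,\kappa(f,\tilde f).
\end{equation}
\end{lem}

\begin{proof}
By the product rule, $\rho(f,g)+\rho(fg,h)$ and $\rho(g,h)+\rho(f,gh)$ both equal
\[ \rho(f,g)+\rho(g,h)+\ip{f^{-1}df}{\Ad_g(dh\,h^{-1})}. \]
So $\kappa$ is a cocycle, and it is clearly smooth.

Now let $F$ and $\tilde F$ be homotopies from $f$ to $g$ and from $\tilde f$ to $\tilde g$. Put $a=F^{-1}dF$ and $b=d\tilde F\,\tilde F^{-1}$, so that $da=-\frac12[a,a]$ and $db=\frac12[b,b]$. The left logarithmic derivative of $F\tilde F$ is $\Ad_{\tilde F}^{-1}(a+b)$. This gives the formula of Polyakov and Wiegmann \cite{PW}:
\begin{align*}
(F\tilde F)^*\nu&=\tfrac16\ip{a+b}{[a+b,a+b]}\\
&=F^*\nu+\tilde F^*\nu+\tfrac12\ip{[a,a]}{b}+\tfrac12\ip{a}{[b,b]}\\
&=F^*\nu+\tilde F^*\nu-d\rho(F,\tilde F).
\end{align*}
Integrate over $I^3$ and apply Stokes' theorem. On a side face $F$ and $\tilde F$ are independent of $r$, so the 2-form $\rho(F,\tilde F)$ vanishes there. The faces $r=0$ and $r=1$ give the two factors of $\kappa$ in (\ref{key}).
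\end{proof}

\section{The Lie 2-Group $\PG$}

\subsection{Constructing $\PG$}

By Lemma \ref{PW}, $\hat\B=\B\times\U(1)$ is a Fr\'echet Lie group with product
\[ (f,z)(\tilde f,\tilde z)=\big(f\tilde f,\;z\tilde z\,\kappa(f,\tilde f)\big). \]
Let $M$ be its quotient by the equivalence relation
\[ (g,z)\sim(f,\,w(f,g)z)\qquad\text{whenever }\partial f=\partial g. \]
Equation (\ref{key}) says exactly that this relation respects products. So $M$ is a group, and it is a central extension of $P^{[2]}$ by $\U(1)$. We write its elements as $[f,z]$.

Each local section $\sigma\maps V\to\B$ of $\partial$ gives a bijection $(b,z)\mapsto[\sigma(b),z]$ from $V\times\U(1)$ to the part of $M$ over $V$. In this chart the quotient map $\hat\B\to M$ reads
\begin{equation}\label{chart}
(f,z)\mapsto\big(\partial f,\;w(\sigma\partial f,f)\,z\big),
\end{equation}
which is smooth by Lemma \ref{smooth}. Hence the charts are compatible, and they make $M$ a principal $\U(1)$-bundle over $P^{[2]}$. The quotient map is smooth and has smooth local sections, so the group operations of $M$ are smooth. Thus $M$ is a Fr\'echet Lie group.

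Define smooth homomorphisms $s,t\maps M\to P_0G$ by
\[ s[f,z]=f_0,\qquad t[f,z]=f_1. \]
Regard a path $p$ as a bigon independent of $u$, and set $1_p=[p,1]$. For two such bigons the 2-form $\rho$ vanishes, so $p\mapsto1_p$ is also a smooth homomorphism.

\begin{lem}\label{commute}
Every element of $\ker s$ commutes with every element of $\ker t$.
\end{lem}

\begin{proof}
Take $[f,z]$ with $f_0=1$ and $[g,\tilde z]$ with $g_1=1$. Reparametrizing the variable $u$ does not change the boundary of a bigon, so after adjusting the phases we may assume that $f=1$ for $u\le\frac12$ and $g=1$ for $u\ge\frac12$. Then $fg=gf$ and $\rho(f,g)=\rho(g,f)=0$, so the representatives already commute in $\hat\B$.
\end{proof}

\begin{prop}\label{twogroup}
There is a Fr\'echet Lie 2-group $\PG$ with objects $P_0G$, morphisms $M$, source, target and identities as above, and composition
\[ m'\circ m=m'\,1_p^{-1}\,m\qquad\text{when }s(m')=t(m)=p. \]
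\end{prop}

\begin{proof}
The category axioms are immediate from the formula. The composable pairs form a Lie subgroup of $M\times M$, namely a $\U(1)^2$-bundle over the group of triples of based paths with a common endpoint, and composition is smooth on it. To see that composition is a homomorphism, let $(n',n)$ be a second composable pair, with middle object $q$. Then
\[ (m'n')\circ(mn)=m'\,(n'1_q^{-1})\,(1_p^{-1}m)\,n. \]
The two factors in parentheses lie in $\ker s$ and $\ker t$. Exchanging them gives $(m'\circ m)(n'\circ n)$.
\end{proof}

Next we differentiate. For $x,y$ in the Lie algebra $P_0\g$ of $P_0G$, put
\[ \beta(x,y)=k\int_0^1\big(\ip{x}{y'}-\ip{x'}{y}\big)\,d\theta. \]

\begin{prop}\label{Lie}
The Lie 2-algebra $\Pg$ of $\PG$ has objects $P_0\g$. Its morphisms $x_0\to x_1$ are the triples $(x_0,x_1,c)$ with $x_0(1)=x_1(1)$ and $c\in\R$. Identities have $c=0$, composition adds the numbers $c$, and
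\[ [(x_0,x_1,c),(y_0,y_1,d)]=\big([x_0,y_0],\,[x_1,y_1],\,\beta(x_1,y_1)-\beta(x_0,y_0)\big). \]
\end{prop}

\begin{proof}
Use the coordinate $e^{ic}$ on $\U(1)$. The Lie algebra of $\hat\B$ consists of pairs $(X,c)$, where $X$ is a bigon in $\g$. The central part of the bracket is the antisymmetrized quadratic term of $\kappa$:
\begin{align*}
k\int_{I^2}\big(\ip{dX}{dY}-\ip{dY}{dX}\big)&=k\int_{\partial I^2}\big(\ip{X}{dY}-\ip{Y}{dX}\big)\\
&=\beta(X_1,Y_1)-\beta(X_0,Y_0).
\end{align*}
The sides $\theta=0,1$ contribute nothing, since $X$ and $Y$ are constant along them.

Now take the chart on $M$ given by (\ref{section}) with $f=1$. For $g=\exp(\epsilon X)$, the bigons $\sigma\partial g$ and $g$ are joined by a homotopy $\exp(\epsilon Z)$ with $Z$ independent of $\epsilon$. Thus $w(\sigma\partial g,g)=1+O(\epsilon^3)$, and by (\ref{chart}) the quotient map has differential $(X,c)\mapsto(X_0,X_1,c)$. This is a surjective Lie algebra homomorphism, which gives the formulas for the bracket and the identities. Finally, the differential of composition is $(m',m)\mapsto m'-1_x+m$, where $x$ is the middle object.
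\end{proof}

In particular, $H=\ker s$ is a central extension of $\Omega G$ by $\U(1)$, with Lie algebra cocycle $\beta(x,y)=2k\int_0^1\ip{x}{y'}\,d\theta$. So $H$ is the {\bf level-$k$ Kac--Moody group}. Conjugation by $1_p$ lifts the conjugation action of $P_0G$ from $\Omega G$ to $H$, and $M=P_0G\ltimes H$. This recovers the description of $\PG$ in \cite{BCSS}. The formulas for $\Pg$ given there are ours with $c$ replaced by $-c$.

\subsection{The topology of $|\PG|$}

This subsection is not needed for Theorem \ref{main}. We work with compactly generated spaces and use three standard facts. Geometric realization preserves products and fiber products \cite[\S11]{May}, so it turns topological 2-groups into topological groups and preserves kernels. The space $EH=|\E H|$ is contractible, and $EH\to EH/H$ is a locally trivial principal $H$-bundle \cite[\S3]{Segal}. Metrizable manifolds have the homotopy type of CW complexes \cite{Palais}, and hence so do the realizations below.

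Regard $G$ as a 2-group with only identity morphisms. Let $\LG$ be the kernel of the endpoint homomorphism $\PG\to G$, that is, the full subcategory on $\Omega G$. The following result contains Theorem \ref{main2}.

\begin{thm}
The sequence
\[ 1\to|\LG|\to|\PG|\to G\to1 \]
is exact, and it is a principal bundle with fiber $|\LG|\simeq K(\Z,2)$ and Dixmier--Douady class $k[\nu/2\pi]$. If $k=\pm1$, then $|\PG|\simeq\hat G$.
\end{thm}

\begin{proof}
The space $|\PG|$ contains the space of objects $P_0G$, and $P_0G\to G$ is onto and has local sections. So the sequence is exact and is a principal bundle.

Define a functor $\E H\to\LG$ by sending $h$ to $t(h)$, and $h\to h'$ to the unique morphism $m$ with $m\circ h=h'$. A string of composable morphisms in $\LG$ lifts uniquely once we lift its first object. Hence $|\LG|=EH/\U(1)$. The quotient map is locally the product of an identity map with $H\to\Omega G$, so it is a principal $\U(1)$-bundle. Its total space is contractible, so $|\LG|\simeq K(\Z,2)$.

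Since $H^3(G,\Z)=\mathrm{Hom}(\pi_3(G),\Z)$, the Dixmier--Douady class is the connecting map $\pi_3(G)\to\pi_2|\LG|\cong\pi_1(\U(1))$. The inclusions $P_0G\subset|\PG|$ and $H\subset EH$ are maps of bundles, so they identify this with the composite of connecting maps
\[ \pi_3(G)\to\pi_2(\Omega G)\to\pi_1(\U(1)). \]
Represent the generator of $\pi_3(G)$ by a smooth map $F\maps I^3\to G$ with $F=1$ on $\partial I^3$ and $\int F^*\nu=2\pi$. Its image in $\pi_2(\Omega G)$ is $(r,u)\mapsto F(r,u,\cdot)$. Lift this to $H$ by giving the bigon $(v,\theta)\mapsto F(r,uv,\theta)$ the phase $1$. The lift is trivial on three sides of the square. On the side $u=1$ it is the loop
\[ r\mapsto\exp\Big(ik\int_{[0,r]\times I^2}F^*\nu\Big) \]
in $\U(1)$, which has winding number $k$. With the appropriate generator of $\pi_2|\LG|$, the class is therefore $k[\nu/2\pi]$.

Finally, $|\PG|$ is the homotopy fiber of the classifying map $G\to K(\Z,3)$. For $k=\pm1$ this is $\hat G$.
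\end{proof}

\section{The Equivalence Between $\Pg$ and $\g_k$}

We complete the proof of Theorem \ref{main} by establishing the sharper statement found in \cite{BCSS}.

\begin{thm}\label{equiv}
There is a sequence of Lie 2-algebra homomorphisms
\[ 0\to\E\Omega\g\xrightarrow{\ \lambda\ }\Pg\xrightarrow{\ \phi\ }\g_k\to0, \]
exact on objects and on morphisms, in which $\phi$ is an equivalence and $\E\Omega\g$ is equivalent to $0$.
\end{thm}

We use two lemmas. The first contains the only calculation.

\begin{lem}\label{phi}
There is a fully faithful homomorphism $\phi\maps\Pg\to\g_k$ with
\[ \phi(x)=x(1),\qquad\phi(x_0,x_1,c)=(x_0(1),-c), \]
for which $\phi_2(x,y)$ has label $-\beta(x,y)$.
\end{lem}

\begin{proof}
By Proposition \ref{Lie}, $\phi$ is a fully faithful linear functor. For morphisms $m\maps x_0\to x_1$ and $n\maps y_0\to y_1$, both $\phi[m,n]\circ\phi_2(x_0,y_0)$ and $\phi_2(x_1,y_1)\circ[\phi m,\phi n]$ have label $-\beta(x_1,y_1)$. So $\phi_2$ is natural.

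Comparing labels, Equation (\ref{hex}) says that
\[ \beta(x,[y,z])+\beta(y,[z,x])+\beta(z,[x,y])=k\,\nu(x(1),y(1),z(1)). \]
Let $N(\theta)=\nu(x(\theta),y(\theta),z(\theta))$. The cyclic sum of $\ip{x}{[y,z]'}$ is $2N'$, and that of $\ip{x'}{[y,z]}$ is $N'$. So the left side is $k\int_0^1N'\,d\theta=kN(1)$.
\end{proof}

\begin{lem}\label{lift}
Let $\phi\maps L\to L'$ be any fully faithful homomorphism of Lie 2-algebras.
\begin{enumerate}
\item[(a)] Let $\chi\maps K\to L'$ be a homomorphism, and $\psi\maps\Ob(K)\to\Ob(L)$ a linear map with $\phi\psi=\chi$ on objects. Then $\psi$ extends to a homomorphism with $\phi\psi=\chi$.
\item[(b)] Homomorphisms $\psi,\psi'\maps K\to L$ with $\phi\psi=\phi\psi'$ are 2-isomorphic.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Define $\psi$ on morphisms, and define $\psi_2$, as the unique solutions of
\[ \phi(\psi(m))=\chi(m),\qquad\phi(\psi_2)\circ\phi_2=\chi_2. \]
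Since $\phi$ is linear and faithful, $\psi$ is a linear functor, and $\psi_2$ is natural, bilinear and skew-symmetric. Naturality of $\phi_2$ gives $A_\chi=\phi(A_\psi)\circ A_\phi$ and $B_\chi=\phi(B_\psi)\circ B_\phi$. Using (\ref{hex}) first for $\chi$ and then for $\phi$, we get
\[ \phi\big(\psi(J)\circ A_\psi\big)\circ A_\phi=\phi(B_\psi)\circ B_\phi\circ J=\phi(B_\psi\circ J)\circ A_\phi. \]
Cancelling $A_\phi$ and using faithfulness gives (\ref{hex}) for $\psi$.

(b) Let $\tau_x\maps\psi x\to\psi'x$ be the unique morphism that $\phi$ sends to an identity. It is linear and natural in $x$, again because $\phi$ is linear and faithful. Apply $\phi$ to the two sides of (\ref{square}) and precompose with $\phi_2$. By naturality of $\phi_2$, the results are $(\phi\psi)_2$ and $(\phi\psi')_2$, which agree. So (\ref{square}) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Take $\phi$ from Lemma \ref{phi}. Apply part (a) to the identity of $\g_k$ and the linear map sending $x\in\g$ to the path $\theta\mapsto\theta x$. This gives a homomorphism $\psi$ with $\phi\psi=1$. Then $\phi(\psi\phi)=\phi$, so $\psi\phi\cong1$ by part (b). Thus $\phi$ is an equivalence, and it is onto on objects and morphisms.

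Next apply (a) to the zero homomorphism $\E\Omega\g\to\g_k$ and the inclusion $\Omega\g\subset P_0\g$. This gives $\lambda$ with $\phi\lambda=0$. It sends the morphism $x_0\to x_1$ to $(x_0,x_1,0)$, so it is one-to-one and its image is the kernel of $\phi$.

Finally, $\E\Omega\g\to0$ is fully faithful. By (b), the identity of $\E\Omega\g$ is 2-isomorphic to zero, so $\E\Omega\g$ is equivalent to $0$.
\end{proof}

\section{Conclusions}

The proof of Theorem \ref{main} rests on two identities, each saying that a pullback of $\nu$ is exact. On the group side, $\rho$ is a primitive for the failure of $f\mapsto f^*\nu$ to be additive, and this gives the group of morphisms. On the Lie algebra side, $\beta$ is a primitive for the pullback of $k\nu$ to $P_0\g$, and this gives the equivalence with $\g_k$. Stokes' theorem on the square leads from the first to the second.

Neither identity uses compactness, simplicity or positivity of the inner product, and $\pi_2$ vanishes for every finite-dimensional Lie group. So Proposition \ref{twogroup} and Theorem \ref{equiv} hold, with the same proofs, for any simply-connected finite-dimensional Lie group with an invariant symmetric bilinear form on its Lie algebra, provided that $k\nu$ has periods in $2\pi\Z$.

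\end{document}
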